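\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}

\title{The sharp threshold for asymptotic equivalence of the stochastic block model and the spiked Wigner model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
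\maketitle

\begin{abstract}
Random graphs with hidden communities are often analyzed by replacing the adjacency matrix with a low-rank matrix in Gaussian noise. The replacement is known to preserve particular quantities, such as the limiting mutual information. We ask when it preserves every decision problem, that is, when the two models are asymptotically equivalent in the sense of Le Cam. We answer this question for two communities. Let $n$ be the number of nodes, $d$ the order of the degrees and $I$ the R\'enyi divergence of order $1/2$ between the two edge distributions. The Le Cam distance drops from one to zero when $nI$ crosses $2\log(\sqrt n+n/d^2)$, within a window of width $O(\log\log n)$. For $d\geqslant n^{1/4}$, this is half of the exact recovery threshold. Below the threshold, no choice of the Gaussian signal strength restores equivalence. As a consequence, graphon estimation with unknown design is not equivalent to Gaussian regression at any smoothness. We also show that, at the Kesten--Stigum scale, every label-preserving reduction between the two models loses a constant factor of the signal.
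\end{abstract}

\section{Introduction}

We study whether a random graph with two hidden communities can be replaced, for all statistical purposes, by a rank-one matrix observed in Gaussian noise. Specifically, let $\sigma\in\{-1,1\}^n$ be an unknown vector of node labels. In the \emph{stochastic block model} $\cB$, one observes independent Bernoulli variables $A_{ij}$, $i<j$, with mean $p$ if $\sigma_i=\sigma_j$ and mean $q$ otherwise. In the \emph{spiked Wigner model} $\cG_\mu$, one observes
\[
Y_{ij}=\mu\sigma_i\sigma_j+Z_{ij},\qquad i<j,
\]
where the $Z_{ij}$ are independent standard Gaussian variables. The numbers $p$, $q$ and $\mu\geqslant0$ are known and may depend on $n$. We set
\[
d=np,\qquad I=-2\log\big(\sqrt{pq}+\sqrt{(1-p)(1-q)}\big),
\]
and impose the following condition throughout.

\begin{assumption}\label{ass}
There is a constant $c_0>0$ such that
\begin{itemize}
\item[\bf A 1.1] the edge probabilities satisfy $c_0p\leqslant q<p\leqslant1-c_0$;
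\item[\bf A 1.2] the signal-to-noise ratio satisfies $nI\geqslant c_0$.
\end{itemize}
\end{assumption}

In $\cG_\mu$, the R\'enyi divergence analogous to $I$ equals $\mu^2$. The natural Gaussian counterpart of $\cB$ is therefore $\cG_{\sqrt I}$. Assumption \ref{ass} allows all degrees from bounded to linear, and it covers the three classical regimes of community detection.
\begin{enumerate}
\item The ratio $nI$ is bounded, and a positive fraction of the labels cannot be recovered. For diverging degrees, the Kesten--Stigum threshold lies in this regime, at $nI=1$.
\item The ratio $nI$ diverges but stays below $2\log n$. Most labels can be recovered, and the number of errors is roughly $N=ne^{-nI/2}$.
\item The ratio $nI$ is so large that $N\to0$. All labels can then be recovered up to a global sign.
\end{enumerate}
In the third regime each model can simulate the other, by recovering the labels and drawing new data. Our aim is to find out how far into the first two regimes such a simulation remains possible.

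\subsection{Measuring the distance between two experiments}

We take as parameter set the nearly balanced labelings
\[
\cS=\big\{\sigma\in\{-1,1\}^n:\ |s(\sigma)|\leqslant\sqrt n\log n\big\},\qquad s(\sigma)=\sigma_1+\dots+\sigma_n .
\]
For experiments $\cE=(\mathbf P_\sigma)_{\sigma\in\cS}$ and $\cF=(\mathbf Q_\sigma)_{\sigma\in\cS}$, the deficiency and the Le Cam distance are
\[
\delta(\cE,\cF)=\inf_{\mathsf K}\max_{\sigma\in\cS}\TV(\mathsf K\mathbf P_\sigma,\mathbf Q_\sigma),\qquad
\Delta(\cE,\cF)=\delta(\cE,\cF)\vee\delta(\cF,\cE),
\]
where the infimum is over all Markov kernels. Both take values in $[0,1]$. If $\Delta\to0$, then for any loss with values in $[0,1]$, every risk function available in one experiment is matched in the other up to $o(1)$; see \cite{LeCam}. The experiments are then called asymptotically equivalent. At the other extreme, $\delta(\cE,\cF)\to1$ means that every attempt to simulate $\cF$ from $\cE$ is nearly singular to its target for some $\sigma$.

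\subsection{Our contributions}

The results of this paper can be summarized as follows.
\begin{itemize}
\item We prove that $\cB$ and $\cG_{\sqrt I}$ are asymptotically equivalent when $nI$ exceeds $2\log(\sqrt n+n/d^2)$ by $13\log\log n$. This includes situations in which $n^{1/2-o(1)}$ nodes are unavoidably misclassified.
\item We prove that this threshold is sharp. When $nI$ is below it by $12\log\log n$, the distance from $\cB$ to $\cG_\mu$ tends to one for every choice of $\mu$. It follows that graphon estimation with unknown design is not equivalent to Gaussian regression, whatever the link function.
\item When $nI$ converges and $d/\log n\to\infty$, we show that each model can simulate the other only by giving up a constant factor of the signal-to-noise ratio. No restriction is placed on the running time of the simulation.
\end{itemize}

\subsection{Prior work}

The literature on the block model is reviewed in \cite{Abbe}. The exact recovery threshold was found in \cite{ABH,MNS}, and the optimal proportion of errors $\exp\{-(1+o(1))nI/2\}$ in \cite{ZZ}. The work closest to ours is that of Deshpande, Abbe and Montanari \cite{DAM}. They proved that $\cB$ and $\cG_{\sqrt I}$ have the same limiting mutual information per node, and the same limiting matrix mean squared error, when $nI$ converges and $d\to\infty$. This form of universality was conjectured for general channels in \cite{LKZ} and has been extended in \cite{KXZ,LM,GKKZ}. It is commonly described as an equivalence of the two models, but it concerns specific functionals at their leading order. To the best of our knowledge, whether equivalence holds in Le Cam's sense was open in the whole of the first two regimes. We find that it fails throughout the regime of \cite{DAM}.

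Global asymptotic equivalence for nonparametric models goes back to Brown and Low \cite{BL} and Nussbaum \cite{Nus}. Grama and Nussbaum \cite{GN} treated smooth regression with binary responses and known design. The classical counterexamples, such as that of \cite{BZ}, rest on a lack of smoothness. Here the obstruction comes from the unknown labels.

Kernels between Bernoulli and Gaussian matrices are also a basic tool of average-case reductions \cite{MW,BBH}, and their construction for other pairs of models is studied in \cite{LBP}. These kernels act entry by entry and lose signal strength. It is noted in \cite{DHSS} that no reductions were known for problems with a sharp constant threshold, such as that of Kesten and Stigum. Theorem \ref{th:3} shows that some loss persists for kernels acting on the whole matrix, as long as they preserve the labels.

Our proofs use two external results, stated in Lemma \ref{lem:cited}: the Poincar\'e inequality of Eldan, Koehler and Zeitouni \cite{EKZ} and the norm bound of Bandeira and van Handel \cite{BvH}. Several ideas are also borrowed. Revealing part of the labels, and the union bound of Lemma \ref{lem:union}, are standard in community detection \cite{ABH,MNS,ZZ}. Dithering followed by a quantile transform appears in \cite{BCLZ}. Proposition \ref{prop:2} is in the spirit of the approximate independence of degrees in a random graph \cite{McW}. Its proof combines the contraction of conditional expectations given a sum \cite{DKS} with a Cauchy estimate for elementary symmetric polynomials, of the kind used in \cite{HNW}.

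\subsection{Notation}

Limits are taken as $n\to\infty$, and ``with high probability'' means with probability tending to one. Constants $c,C$, and those hidden in $\lesssim$, $\asymp$ and $O(\cdot)$, do not depend on $n$. We write $[n]=\{1,\dots,n\}$ and $\sigma_M=(\sigma_i)_{i\in M}$. The vector $\sigma^S$ is obtained from $\sigma$ by changing the signs in $S$. Arrays indexed by pairs are regarded as symmetric matrices with zero diagonal. We use $\|\cdot\|$ for the Euclidean and operator norms, and $\|\cdot\|_{\sf F}$ and $\langle\cdot,\cdot\rangle$ for the Frobenius norm and inner product. The squared Hellinger distance $H^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$ is subadditive over products and dominates $\TV^2$.

Unless it is said to be fixed, $\sigma$ is uniform on $\{-1,1\}^n$. Then $\PP(\sigma\notin\cS)\leqslant2e^{-(\log n)^2/2}$. This is smaller than any power of $n$, so the event $\{\sigma\notin\cS\}$ contributes negligibly to all the expectations below.

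\section{The posterior distribution and the local fields}\label{sec:2}

This section introduces the objects through which the two experiments are compared. It applies to both of them: $X$ stands for $A$ or $Y$, and in the Gaussian case $I$ stands for $\mu^2$. We assume here that $1\lesssim nI\lesssim\log n$. The propositions are proved in Section \ref{sec:props}.

\subsection{Local fields}

Let $P_+$ and $P_-$ be the laws of $X_{ij}$ when $\sigma_i\sigma_j=1$ and $\sigma_i\sigma_j=-1$. Set $J=\frac12\log(dP_+/dP_-)$ and $J_{ij}=J(X_{ij})$. Thus $J_{ij}=\mu Y_{ij}$ in $\cG_\mu$, whereas in $\cB$
\begin{equation}\label{eq:J}
J_{ij}=\eta A_{ij}-\frac12\log\frac{1-q}{1-p},\qquad \eta=\frac12\log\frac{p(1-q)}{q(1-p)} .
\end{equation}
The posterior law of the labels is the Ising measure $\pi_X(\tau)\propto\exp(\sum_{i<j}J_{ij}\tau_i\tau_j)$. We define the \emph{local fields} $b_i$ and two related quantities by
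\[
b_i=\sum_{j\neq i}J_{ij}\sigma_j,\qquad h_i=\sigma_ib_i,\qquad v_i=\sech^2b_i .
\]
Given $X$ and the other labels, $\sigma_i$ has mean $\tanh b_i$ and variance $v_i$.

An \emph{edge term} is a random variable distributed either as $J$ under $P_+$ or as $-J$ under $P_-$. Every edge term $\ell$ satisfies $\E e^{-\ell}=e^{-I/2}$. Given $\sigma$, the variables $\ell_{ij}=\sigma_i\sigma_jJ_{ij}$ are independent edge terms, and $h_i=\sum_{j\ne i}\ell_{ij}$.

Let $n'=\lfloor n/2\rfloor$ and let $h^\circ$ be a sum of $2n'$ independent edge terms, $n'$ of each kind. The product $b^\circ$ of $h^\circ$ and an independent uniform sign is called a \emph{balanced field}. We put
\[
\lambda^2=2n'I,\qquad \rho=\E e^{-h^\circ}=e^{-\lambda^2/2},\qquad r=\E\sech^2h^\circ .
\]
Note that $N\asymp n\rho$. By Lemma \ref{lem:mom}, we have $\rho/\lambda\lesssim r\leqslant\rho$ and, in the block model, $\eta^2\asymp\lambda^2/d$.

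\subsection{Approximation by a product measure}

For a real vector $b$, let $\nu_b$ be the law of independent signs with means $\tanh b_i$, and let $\bar\nu_b=(\nu_b+\nu_{-b})/2$. For a deterministic set $M\subset[n]$ of size $m$, let $\pi^M$ be the conditional law of $\sigma_M$ given $(X,\sigma_{M^c})$. The first result shows that interactions can be ignored when few labels are uncertain.

\begin{prop}\label{prop:1}
\begin{enumerate}
\item (All the nodes) If $nI\to\infty$ and $N\sqrt I\to0$, then $\E\TV(\pi_X,\bar\nu_b)\to0$.
\item (A block of nodes) If $mI\leqslant1$ and $m\rho\sqrt I\to0$, then $\E\TV(\pi^M,\nu_{b_M})\to0$.
\end{enumerate}
\end{prop}

The fields are dependent, because any two of them share an entry of $X$. The next result removes this dependence.

\begin{prop}\label{prop:2}
If $N\gtrsim1$ and $N\log^2n/\sqrt n\to0$, then $b$ can be coupled with a vector $b^\circ$ of $n$ independent balanced fields so that $\E\TV(\nu_b,\nu_{b^\circ})\to0$.
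\end{prop}

\subsection{The effect of weak interactions}

The effective number of uncertain labels in $M$ is $u=mr$. When $u\sqrt I$ is large, the interactions are no longer negligible. To describe their effect, define for $i,j\in M$
\[
b_i^{\rm ext}=\sum_{k\notin M}J_{ik}\sigma_k,\qquad a_i=\sech^2b_i^{\rm ext},\qquad Q_{ij}=a_ia_jJ_{ij}.
\]
By a \emph{rule} we mean a randomized function of $(X,\sigma_{M^c})$.

\begin{prop}\label{prop:3}
Assume that $mI\to0$, that $u\sqrt I\to\infty$ and, in the block model, that $\eta^2\log n\to0$. Set $\omega=u^{3/2}\sqrt I$. Let $(y,\Psi)$ be any sequence of rules in which $y\in[-1,1]^M$ and $\Psi$ is symmetric with zero diagonal, $\|\Psi\|\leqslant1/2$ and $\|\Psi\|_{\sf F}\lesssim\sqrt u$. Then
\begin{equation}\label{eq:loss}
F:=(\sigma_M-y)^\top(\mathrm{Id}-\Psi)(\sigma_M-y)\ \geqslant\ u-\langle\Psi,Q\rangle+o_P(\omega).
\end{equation}
Equality holds if $y$ is the mean of $\pi^M$.
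\end{prop}

\section{Asymptotic equivalence above the threshold}

Both the positive and the negative results are expressed in terms of
\[
\Gamma=\frac N{\sqrt n}+\frac N{d^2}=\Big(\sqrt n+\frac n{d^2}\Big)e^{-nI/2}.
\]

\begin{theorem}\label{th:1}
Under Assumption \ref{ass}, if $\Gamma\log^6n\to0$, then $\Delta(\cB,\cG_{\sqrt I})\to0$.
\end{theorem}

The two terms of $\Gamma$ have different origins, which we describe ignoring logarithmic factors. There are $N^2$ pairs of uncertain nodes, and each pair carries information $1/n$. When $N\ll\sqrt n$, it therefore does not matter whether these entries are binary or Gaussian.

The second term comes from discreteness. In a sparse graph, the fields lie close to a lattice of span $d^{-1/2}$. Rounding to this lattice changes the risk at an uncertain node by a relative amount $1/d$. The total change $N/d$ is hidden by the natural fluctuations $\sqrt N$ exactly when $N\ll d^2$.

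\section{Lower bounds on the Le Cam distance}

The next theorem shows that both restrictions are necessary, and that tuning $\mu$ removes neither of them.

\begin{theorem}\label{th:2}
Under Assumption \ref{ass}, if $\Gamma\geqslant\log^6n$, then $\inf_{\mu\geqslant0}\Delta(\cB,\cG_\mu)\to1$.
\end{theorem}

Theorems \ref{th:1} and \ref{th:2} place the transition at $nI=2\log(\sqrt n+n/d^2)+O(\log\log n)$. We do not determine the behavior inside this window. Table \ref{tab} gives the leading term. For polylogarithmic degrees, it coincides with the exact recovery threshold.

\begin{table}[h]
\centering
\begin{tabular}{c|c|c}
\toprule
Degree $d=n^{\gamma+o(1)}$ & Threshold for $nI/\log n$ & Obstruction\\
\midrule
$0\leqslant\gamma\leqslant1/4$ & $2-4\gamma$ & discreteness of the fields\\
$1/4\leqslant\gamma\leqslant1$ & $1$ & interactions between uncertain nodes\\
\bottomrule
\end{tabular}
\caption{The threshold for asymptotic equivalence. Exact recovery starts at $nI/\log n=2$.}
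\label{tab}
\end{table}

The lower bound passes to larger models. Consider the experiment in which the $A_{ij}$ are independent Bernoulli variables with means $W(\xi_i,\xi_j)$. Its parameters are a design $\xi\in[0,1]^n$ and a symmetric function $W:[0,1]^2\to[0,1]$ in a class $\mathcal W$, as in \cite{GLZ}.

\begin{corollary}
Let $\mathcal W$ contain a neighborhood of the constant $1/2$ in a H\"older norm of any order. The Le Cam distance between this experiment and the regression experiment $Y_{ij}=g(W(\xi_i,\xi_j))+Z_{ij}$ tends to one, uniformly over all functions $g:[0,1]\to\mathbb R$.
\end{corollary}

To see this, restrict the parameters to $\xi\in\{0,1\}^n$ and $W(x,y)=1/2+(2x-1)(2y-1)/\sqrt n$. The first experiment becomes $\cB$ with $nI\to4$. After an affine change of the data, the second becomes $\cG_\mu$ with $\mu=|g(p)-g(q)|/2$. Restriction cannot increase the distance, so Theorem \ref{th:2} applies.

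Our last result treats the two deficiencies separately, at the scale of the Kesten--Stigum threshold.

\begin{theorem}\label{th:3}
Let Assumption \ref{ass} hold, $nI\to\lambda_0^2\in(0,\infty)$ and $d/\log n\to\infty$.
\begin{enumerate}
\item (Gaussian to Bernoulli) If $\limsup n\mu^2\leqslant\lambda_0^2$, then $\delta(\cG_\mu,\cB)\to1$.
\item (Bernoulli to Gaussian) If $\liminf n\mu^2\geqslant\lambda_0^2$, then $\delta(\cB,\cG_\mu)\to1$.
\end{enumerate}
\end{theorem}

The theorem does not concern reductions that alter the labels or the set of nodes.

\section{Proof of Theorem \ref{th:1} (asymptotic equivalence)}

Let $\tau$ be a maximum likelihood estimator of $\sigma$ over $\{-1,1\}^n$. By passing to subsequences, we may assume that either $N\to0$ or $N\gtrsim1$. In the first case, Lemma \ref{lem:union} shows that $\tau=\pm\sigma$ with high probability, uniformly in $\sigma$ and in both experiments. Drawing new data with labels $\tau$ then proves the claim.

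From now on $N\gtrsim1$. The hypothesis gives $\lambda^2\asymp\log n$ and $\log^3n/d\to0$. Proposition \ref{prop:1}(1) and Proposition \ref{prop:2} apply to both experiments, which have the same $\lambda$ and $\rho$. We first build kernels whose error is small on average over $\sigma$, and then make the error uniform.

\subsection{Comparison of the posterior distributions}

For random probability measures $\alpha,\beta$ on $\{-1,1\}^n$, let
\[
D(\alpha,\beta)=\inf\ \E\TV\big(\E[\alpha\,|\,\beta],\beta\big),
\]
where the infimum is over the couplings of their laws.

\begin{lemma}\label{lem:D}
\begin{enumerate}
\item If $\beta$ is a function of $\xi$, then $D(\alpha,\beta)\leqslant\E\TV(\E[\alpha|\xi],\beta)$. In particular, $D(\alpha,\beta)\leqslant\E\TV(\alpha,\beta)$, and symmetrizing both measures under $\tau\mapsto-\tau$ does not increase $D$.
\item $D$ satisfies the triangle inequality.
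\item Let $X\sim\mathbf P_\sigma$ and $X'\sim\mathbf Q_\sigma$. Then $\inf_{\mathsf K}\E\TV(\mathsf K\mathbf P_\sigma,\mathbf Q_\sigma)\leqslant D(\pi_X,\pi_{X'})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim is Jensen's inequality. For the second, glue two couplings into a Markov chain $\alpha,\beta,\beta'$. Then use $\E[\alpha|\beta']=\E[\E[\alpha|\beta]|\beta']$ and Jensen's inequality.

For the third, extend a coupling of the posteriors to a Markov chain $\sigma,X,\pi_{X'},X'$, and let $\mathsf K$ be the conditional law of $X'$ given $X$. Its output has the correct marginal law. Given the output, $\sigma$ has law $\E[\pi_X|\pi_{X'}]$. Hence the simulated and the true joint laws of $(\sigma,X')$ are at distance $\E\TV(\E[\pi_X|\pi_{X'}],\pi_{X'})$. Conditioning on $\sigma$ instead shows that this distance equals $\E\TV(\mathsf K\mathbf P_\sigma,\mathbf Q_\sigma)$.
\end{proof}

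\begin{lemma}\label{lem:one}
Let $b^\circ$ and $g^\circ$ be vectors of $n$ independent balanced fields of $\cB$ and of $\cG_{\sqrt I}$, respectively. Then $D(\nu_{g^\circ},\nu_{b^\circ})\to0$ and $D(\nu_{b^\circ},\nu_{g^\circ})\to0$.
\end{lemma}

\begin{proof}
We couple the coordinates independently, and drop the index. The variable $g^\circ$ has density $f(x)=\rho\cosh(x)\varphi_\lambda(x)$, where $\varphi_\lambda$ is the $\mathcal N(0,\lambda^2)$ density. Let $\psi(x)=1/(1+e^{2x})$ be the probability of $-1$ under $\nu_x$. Since $(\log f)'(x)=\tanh x-x/\lambda^2$, the function $f$ increases on $[0,\lambda^2/2]$. On $[-\lambda^2,\lambda^2]$, each of $f$, $\psi$ and $f\psi$ dominates its own first two derivatives up to a constant factor.

The variable $b^\circ$ is symmetric and takes values in $\eta\mathbb Z$. By Lemma \ref{lem:llt},
\begin{equation}\label{eq:llt}
\PP(b^\circ=x)=\eta f(x)\big(1+O(\eta^2\lambda^2)\big),\qquad x\in\eta\mathbb Z,\quad|x|\leqslant\lambda^2 .
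\end{equation}
Let $U_1,U_2$ be independent and uniform on $[-1/2,1/2]$. Put $w_1=b^\circ+\eta U_1$ and $w_2=w_1+\eta U_2$. Their densities are the piecewise constant and the piecewise linear interpolations of $\PP(b^\circ=\cdot)/\eta$.

Set $\eps=\eta^2\lambda^4\lesssim\log^3n/d$. For $j=1,2$ and $0\leqslant x\leqslant\lambda^2/2$, we have
\[
\PP(0\leqslant w_j\leqslant x)=\int_0^xf+O(\eps f(x)).
\]
Indeed, complete lattice cells contribute a relative error $O(\eta^2\lambda^2)$, the two incomplete cells contribute a further $O(\eta^2f(x))$, and $\int_0^xf\leqslant\lambda^2f(x)$. Let $T_j$ be the increasing odd map for which $T_j(w_j)$ has density $f$. It follows that $T_j(x)=x+O(\eps)$ for $|x|\leqslant\lambda^2/2$.

For the first claim, take $g^\circ=T_1(w_1)$. Since $\E U_1=0$, Taylor's formula gives
\[
\E[\psi(g^\circ)\,|\,b^\circ]=\psi(b^\circ)(1+O(\eps))\qquad\text{if }0\leqslant b^\circ\leqslant\lambda^2/2-1 .
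\]
For the second claim, take $g^\circ=T_2(w_2)$. By \eqref{eq:llt}, $\E[\psi(b^\circ)|w_2]$ is, up to a factor $1+O(\eps)$, the ratio of the linear interpolations of $f\psi$ and of $f$ at $w_2$. Hence
\[
\E[\psi(b^\circ)\,|\,w_2]=\psi(g^\circ)(1+O(\eps))\qquad\text{if }0\leqslant w_2\leqslant\lambda^2/2-1 .
\]
For larger values of the conditioning variable, both $\psi(b^\circ)$ and $\psi(g^\circ)$ are $O(\rho^2)$ by monotonicity. Negative values are handled by symmetry.

Two Bernoulli laws with means $t\leqslant1/2$ and $t(1+O(\eps))$ satisfy $H^2\lesssim\eps^2t$. Moreover $\E\psi(|b^\circ|)\leqslant\E e^{-h^\circ}=\rho$, and likewise for $g^\circ$. In both directions, the expected squared Hellinger distance is thus $O(\eps^2\rho+\rho^2)$ per coordinate. The conditional mean of a product measure with independently coupled factors is again a product measure. By Lemma \ref{lem:D}(1), we conclude that
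\[
D^2\lesssim n(\eps^2\rho+\rho^2)\lesssim N\log^6n/d^2+N^2/n\to0 .\qedhere
\]
\end{proof}

Apply Propositions \ref{prop:1} and \ref{prop:2} to each experiment, and join them by Lemma \ref{lem:one}. By Lemma \ref{lem:D}, both $D(\pi_A,\pi_Y)$ and $D(\pi_Y,\pi_A)$ tend to zero. In either direction there is therefore a kernel $\mathsf K$ whose error $e(\sigma)=\TV(\mathsf K\mathbf P_\sigma,\mathbf Q_\sigma)$ satisfies $\E e(\sigma)\to0$. After averaging $\mathsf K$ over the permutations of the nodes, we may assume that $e(\sigma)$ depends only on $s(\sigma)$.

\subsection{From average error to uniform error}

Let $s^*$ be a sum of $n$ uniform signs, independent of the data. We define a new kernel by the following steps.
\begin{enumerate}
\item Choose $R$ uniformly among the sets of minimal size such that $s(\tau^R)=s^*$.
\item Redraw the entries having an index in $R$ from the source model with labels $\tau^R$.
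\item Apply $\mathsf K$.
\item Redraw the entries having an index in $R$ from the target model with labels $\tau$.
\end{enumerate}

Fix $\sigma\in\cS$, and consider the ideal procedure that uses $\sigma$ in place of $\tau$. Its set $R$ is independent of the data. Step 2 produces exactly $\mathbf P_{\sigma^R}$, and Step 4 maps $\mathbf Q_{\sigma^R}$ to $\mathbf Q_\sigma$. Since $s(\sigma^R)=s^*$, its error is at most the average error of $\mathsf K$.

It remains to compare the real and the ideal procedures. The real one is invariant in law under $\tau\mapsto-\tau$. By Lemma \ref{lem:union}, we may thus assume that $\tau$ and $\sigma$ differ at no more than $k_0=N\log n$ nodes. We condition on the data.

As $k_0=o(\sqrt n)$, the laws of $s(\tau)-s^*$ and $s(\sigma)-s^*$ are within $o(1)$ in total variation. Furthermore, $|R|\leqslant\sqrt n\log n$ with high probability, and then $|R|k_0/n\to0$. The two sets $R$ can therefore be coupled so that, with high probability, they agree and contain no error of $\tau$.

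On this event, Steps 2 and 4 each draw at most $|R|k_0$ entries from a wrong law. By Lemma \ref{lem:mom}, the cost in Kullback--Leibler divergence is $O(|R|k_0I)=O(N\log^3n/\sqrt n)=o(1)$. All these bounds are uniform over $\cS$, and the theorem is proved.\qed

\section{Proofs of the propositions}\label{sec:props}

\subsection{Proof of Proposition \ref{prop:1} (product approximation)}

We treat both claims together, taking $M=[n]$ in the first. We condition on $\sigma$ and identify the labeling $\sigma^S$ with the set $S\subset M$. The posterior and the product measure are then
\[
\pi(S)\propto\exp\Big(-2\sum_{i\in S}h_i+4W(S)\Big),\qquad
\nu(S)\propto\exp\Big(-2\sum_{i\in S}h_i\Big),
\]
where $W(S)=\sum_{e\subset S}\ell_e$ is a sum over the pairs in $S$.

Choose $k_0$ such that $k_0/(1+m\rho)\to\infty$ and $k_0\sqrt I\to0$. Let $\pi'$ and $\nu'$ be the two measures conditioned on $|S|\leqslant k_0$. The expected size of $S$ under $\nu$ is $\sum_{i\in M}\E(1+e^{2h_i})^{-1}\lesssim m\rho$, so $\E\TV(\nu,\nu')\to0$. Since $\pi(S)\leqslant\{\pi(S)/\pi(\varnothing)\}^{1/2}$, Lemma \ref{lem:union} shows that $\pi$ is within $o(1)$ of $\pi'$ in expectation in the second claim. In the first claim, the same holds with the symmetrization of $\pi'$. It remains to compare $\pi'$ and $\nu'$.

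Fix $S$ with $|S|\leqslant k_0$. Let $w$ be $\pi'(S)$ or $\nu'(S)$, regarded as a function of $(\ell_e)$. It is a probability in an exponential family whose sufficient statistics take values in $[-4,0]$. Hence $|\partial_ew|\leqslant4w$ and $|\partial_e\partial_{e'}w|\leqslant20w$.

Let $e\ne e'$, and let $w(x,y)$ be the value of $w$ at $(\ell_e,\ell_{e'})=(x,y)$, the other variables being fixed. With $w_0=w(0,0)$, we have
\begin{gather*}
|w(x,0)-w_0|\leqslant4|x|e^{4|x|}w_0,\qquad |w(0,y)-w_0|\leqslant4|y|e^{4|y|}w_0,\\
|w(x,y)-w(x,0)-w(0,y)+w_0|\leqslant20|xy|e^{4|x|+4|y|}w_0,
\end{gather*}
and $w(x,y)\geqslant e^{-4|x|-4|y|}w_0$. Recall from Lemma \ref{lem:mom} that $|\E\ell_e|\lesssim I$ and $\E[\ell_e^2e^{4|\ell_e|}]\lesssim I$. By independence,
\[
|\E[\ell_e\ell_{e'}w]|\lesssim I^2\,\E w_0\lesssim I^2\,\E w .
\]
The same argument with one variable gives $\E[\ell_e^2w]\lesssim I\,\E w$. Summing over the pairs in $S$ and then over $S$, we obtain
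\[
\E\sum_S\big(\pi'(S)+\nu'(S)\big)W(S)^2\lesssim k_0^2I+k_0^4I^2\to0 .
\]
For any $t>0$, the set $\{|W|\leqslant t\}$ thus has mass $1-o_P(1)$ under both measures. Conditioned on this set, their ratio lies in $[e^{-8t},e^{8t}]$. As $t$ is arbitrary, $\E\TV(\pi',\nu')\to0$.\qed

\subsection{Proof of Proposition \ref{prop:2} (independent fields)}

We condition on $\sigma\in\cS$. It suffices to couple $h$ with independent copies $h_i^\circ$ of $h^\circ$ and to set $b_i^\circ=\sigma_ih_i^\circ$.

\paragraph{Gaussian model.} The vector $h$ has mean $(n-1)\mu^2\mathbf 1$ and covariance $\mu^2\{(n-2)\mathrm{Id}+\mathbf 1\mathbf 1^\top\}$. It can be written as $h_i=G_i+\ell$, where the $G_i$ are independent sums of $n-2$ edge terms and $\ell$ is one more edge term. Complete each $G_i$ to $h_i^\circ$ with new terms. Lemma \ref{lem:fields}(1,2) gives $\E\TV(\nu_b,\nu_{b^\circ})^2\lesssim NI\to0$.

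\paragraph{Block model.} Let $T_i$ be the pair formed by the numbers of neighbors of $i$ in the two communities. It determines $h_i$. Let $T_1',\dots,T_n'$ be independent with the same marginal laws, and let $h'$, $b'$ be the corresponding fields. Each $h_i'$ can be turned into $h_i^\circ$ by exchanging $O(\sqrt n\log n)$ edge terms. By Lemma \ref{lem:fields}(1,2),
\[
\E\TV(\nu_{b'},\nu_{b^\circ})^2\lesssim NI\sqrt n\log n\to0 .
\]
We are left with coupling $b$ and $b'$.

Call $T_i$ typical if both its coordinates are within $C\sqrt{d\log n}$ of their means. Since $d\gtrsim nI\gtrsim\log n$, Bernstein's inequality shows that all $T_i$ and $T_i'$ are typical with high probability, for $C$ large. Let $h_*=\log(N\log n)$. Put $K_i=T_i$ if $T_i$ is typical and $h_i\leqslant h_*$, and $K_i=\star$ otherwise. Define $K_i'$ likewise. From $\E e^{-h_i}\lesssim N/n$ we get
\[
\alpha:=\max_i\PP(K_i\ne\star)\lesssim\frac{N^2\log n}n,\qquad
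\sum_i\E\big[e^{-2h_i}\mathbf 1\{h_i>h_*\}\big]\lesssim\frac1{\log n}.
\]
By the second bound, the nodes with $h_i,h_i'>h_*$ contribute $o_P(1)$ to $\TV(\nu_b,\nu_{b'})$. It thus suffices to show that $(K_i)$ and $(K_i')$ are within $o(1)$ in total variation.

Order the nodes so that the last $2m_0$ of them include $m_0=\lceil C_1\log n\rceil$ nodes of each label, where $C_1$ is a large constant. These nodes can be ignored, because $\alpha m_0\to0$. For any other node $i$, let $\mathcal V_i=\{l\geqslant i:\sigma_l=\sigma_i\}$ and $m_i=|\mathcal V_i|\geqslant m_0$. We claim that the mutual information satisfies
\begin{equation}\label{eq:MI}
\mathcal I(K_i;K_1,\dots,K_{i-1})\lesssim\alpha\log n/m_i .
\end{equation}
Each value of $m_i$ occurs at most twice. By the chain rule, the Kullback--Leibler divergence of the joint law from the product of its marginals is then $O(\alpha\log^2n)=o(1)$. Pinsker's inequality completes the argument.

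To prove \eqref{eq:MI}, let $c_j=\sum_{l\in\mathcal V_i}A_{lj}$ for $j<i$. For $j>i$, let $c_j$ be the sum of $A_{ij}$ and $m_i-1$ new independent copies of it. Given $c=(c_j)_{j\ne i}$, row $i$ of $A$ is independent of $(K_1,\dots,K_{i-1})$. The left side of \eqref{eq:MI} is therefore at most
\[
\mathcal I(K_i;c)\leqslant\sum_k\frac{\Var\PP(K_i=k\,|\,c)}{\PP(K_i=k)}\leqslant2\alpha\max_{t\text{ typical}}R(t),
\qquad R(t)=\frac{\Var\PP(T_i=t\,|\,c)}{\PP(T_i=t)^2}.
\]
Here we bounded the Kullback--Leibler divergence by the chi-square divergence. The term $k=\star$ is bounded by the sum of the others, by the Cauchy--Schwarz inequality and $\alpha\leqslant1/2$.

Let $y_j$ be $A_{ij}$ standardized to mean zero and variance one, and let $y^S=\prod_{j\in S}y_j$. The variables $\E[y^S|c]$ are orthogonal, with second moments $m_i^{-|S|}$. Expanding $\mathbf 1\{T_i=t\}$ in the basis $(y^S)$ gives
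\[
1+R(t)=\sum_Sm_i^{-|S|}\,\E[y^S|T_i=t]^2=\prod_{\pm}\ \sum_{k=0}^{n_\pm}m_i^{-k}\,\frac{e_k(y_\pm)^2}{\binom{n_\pm}k}.
\]
In this formula, $y_\pm$ lists the $n_\pm\geqslant n/3$ values $y_j$ in one community, and $e_k$ is the $k$th elementary symmetric polynomial, whose value is determined by $t$.

For typical $t$, in each community, $|\sum y_j|\lesssim\sqrt{n\log n}$ and $\sum y_j^2\lesssim n$. For complex $z$, we have
\[
\Big|\prod(1+zy_j)\Big|\leqslant\exp\Big(|z|\,\Big|\sum y_j\Big|+\frac{|z|^2}2\sum y_j^2\Big).
\]
Cauchy's estimate on the circle $|z|^2=k/(n\log n)$ yields $e_k^2\leqslant(Cn\log n/k)^k$. Since $\binom{n_\pm}k\geqslant(n/3k)^k$, the $k$th term of each sum is at most $(3C\log n/m_i)^k$. For $C_1$ large, this gives $R(t)\lesssim\log n/m_i$ and proves \eqref{eq:MI}.\qed

\subsection{Proof of Proposition \ref{prop:3} (weak interactions)}

Write $\pi=\pi^M$, and let $x$ and $\Sigma$ be its mean and covariance matrix. This is an Ising measure with interaction matrix $J_M=(J_{ij})_{i,j\in M}$. Given $\sigma$, the mean of $J_M$ has norm $O(mI)$. Its centered part has norm $o_P(1)$ by Lemma \ref{lem:cited}(2). We may thus work on the event $\|J_M\|\leqslant1/4$, on which Lemma \ref{lem:cited}(1) gives
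\begin{equation}\label{eq:PI}
\Var_\pi\phi\leqslant2\sum_{k\in M}\E_\pi\big[v_k(\partial_k\phi)^2\big].
\end{equation}
Here $\partial_k\phi$ is half the difference between the values of $\phi$ at $\sigma_k=1$ and $\sigma_k=-1$. In particular, $\|\Sigma\|\leqslant2$.

Let $z_i=b_i-b_i^{\rm ext}=(J_M\sigma_M)_i$ and $\zeta_{ik}=|z_i|+|z_k|+|J_{ik}|$. We will use the elementary bound
\begin{equation}\label{eq:sech}
a_ie^{-2|t|}\leqslant\sech^2(b_i^{\rm ext}+t)\leqslant a_ie^{2|t|}.
\end{equation}
Given $\sigma\in\cS$, the $a_i$ are independent of each other and of $J_M$. By Lemma \ref{lem:mom}, $\E[z_i^2e^{C|z_i|}|\sigma]\lesssim mI\to0$. Hence \eqref{eq:sech} and Lemma \ref{lem:fields}(4) give $\E[a_i|\sigma]\lesssim r$. Separating $J_{ik}$ from the remaining, independent, terms of $z_i$ and $z_k$, we obtain for $i\ne k$ and any fixed $C$
\begin{equation}\label{eq:star}
\E\big[a_ia_kJ_{ik}^2e^{C\zeta_{ik}}\big]\lesssim r^2I,\qquad
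\E\big[a_ia_kJ_{ik}^2\zeta_{ik}^2e^{C\zeta_{ik}}\big]=o(r^2I).
\end{equation}
The second bound also uses $\E[J^4e^{C|J|}]=o(I)$, which holds because $\eta\to0$ or $\mu\to0$. Since $\E\,\E_\pi=\E$, these bounds control posterior averages as well.

\paragraph{The trace of $\Sigma$.} We have $\Sigma_{ii}=\E_\pi v_i+\Var_\pi(\tanh b_i)$. By \eqref{eq:PI}--\eqref{eq:star}, the variances sum to $O_P(u^2I)$. Lemma \ref{lem:fields}(4) then gives
\begin{equation}\label{eq:trace}
\tr\Sigma=u+O_P\big(\sqrt u+u^2I+u\lambda^2\sqrt I\big)=u+o_P(\omega).
\end{equation}
In the last step we used $u\sqrt I\to\infty$, $uI\leqslant mI\to0$ and $\lambda^2=o(\sqrt u)$.

\paragraph{The off-diagonal part $\Sigma^{\rm off}$.} Put $R_i=\tanh b_i-a_iz_i$. For $j\ne i$,
\begin{align*}
\Sigma_{ij}&=\Cov_\pi(\tanh b_i,\sigma_j)\\
&=Q_{ij}+a_iJ_{ij}(\Sigma_{jj}-a_j)+a_i(J_M\Sigma^{\rm off})_{ij}+\Cov_\pi(R_i,\sigma_j).
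\end{align*}
We bound the Frobenius norms of the four terms in turn.

The first is $O_P(u\sqrt I)$ by \eqref{eq:star}. For the second, note that
\[
|\Sigma_{jj}-a_j|=|x_j^2-\tanh^2b_j^{\rm ext}|\leqslant2a_j\E_\pi\big[|z_j|e^{2|z_j|}\big].
\]
By Jensen's inequality and \eqref{eq:star}, its norm is $o_P(u\sqrt I)$. The third has norm at most $\|J_M\|\,\|\Sigma^{\rm off}\|_{\sf F}=o_P(1)\|\Sigma^{\rm off}\|_{\sf F}$.

For the fourth, $\|\Sigma\|\leqslant2$ implies $\sum_j\Cov_\pi(R_i,\sigma_j)^2\leqslant2\Var_\pi R_i$. By \eqref{eq:sech}, $|\partial_kR_i|\lesssim a_i|J_{ik}|\zeta_{ik}e^{4\zeta_{ik}}$ and $v_k\leqslant a_ke^{2\zeta_{ik}}$. So \eqref{eq:PI} and \eqref{eq:star} show that its norm is $o_P(u\sqrt I)$. Together, these bounds yield
\begin{equation}\label{eq:off}
\|\Sigma^{\rm off}-Q\|_{\sf F}=o_P(u\sqrt I).
\end{equation}

\paragraph{The loss.} Given $(X,\sigma_{M^c},y,\Psi)$, the vector $\sigma_M$ has law $\pi$, and
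\[
\E_\pi F=\tr\Sigma-\langle\Psi,\Sigma^{\rm off}\rangle+(x-y)^\top(\mathrm{Id}-\Psi)(x-y).
\]
The last term is at least $\|x-y\|^2/2$. Since $\partial_kF=2\{(\mathrm{Id}-\Psi)(\sigma_M-y)\}_k-2\sigma_k$ and $\sum_k\E_\pi v_k\leqslant\tr\Sigma$, inequality \eqref{eq:PI} gives $\Var_\pi F\lesssim\tr\Sigma+\|x-y\|^2$. By Chebyshev's inequality,
\[
F\geqslant\tr\Sigma-\langle\Psi,\Sigma^{\rm off}\rangle+O_P(\sqrt u),
\]
with equality if $y=x$. We conclude by \eqref{eq:trace}, \eqref{eq:off} and $\|\Psi\|_{\sf F}\lesssim\sqrt u$.\qed

\section{Proofs of Theorems \ref{th:2} and \ref{th:3} (lower bounds)}

We reveal the labels outside a block $M$ and exhibit decision problems that one experiment solves better than the other.

\begin{lemma}\label{lem:dec}
Fix a set $M$, a set of actions, a real loss $F$ and a number $t$, all depending on $n$. Assume that some rule in $\cF$ has $F\leqslant t$ with high probability, and that every sequence of rules in $\cE$ has $F>t$ with high probability. Then $\delta(\cE,\cF)\to1$.
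\end{lemma}

\begin{proof}
Composing any kernel $\mathsf K$ with the good rule of $\cF$ gives a rule in $\cE$. The event $\{F\leqslant t\}$ shows that $\E\TV(\mathsf K\mathbf P_\sigma,\mathbf Q_\sigma)\to1$. Finally, $\PP(\sigma\in\cS)\to1$.
\end{proof}

It is enough that the good rule takes an admissible action with high probability. From now on, $I,\lambda,\rho,r,u,\omega$ refer to $\cB$, and $r_\mu$ is the value of $r$ in $\cG_\mu$.

\begin{lemma}\label{lem:cal}
Let $1/2\leqslant\vartheta\leqslant1+o(1)$. For large $n$, there is $\mu_*$ such that $r_{\mu_*}=\vartheta r$. It satisfies $\mu_*^2\asymp I$. If $mI\to0$, then in $\cG_{\mu_*}$ the densities of $b_i$ and $b_i^{\rm ext}$ given $\sigma$ are $\gtrsim r$ on any fixed bounded interval. For large $n$, the constants do not depend on $\vartheta$.
\end{lemma}

\begin{proof}
With $t^2=2n'\mu^2$ and $Z$ standard Gaussian, $r_\mu=e^{-t^2/2}\E\sech(tZ)$. This decreases continuously from $1$ to $0$ and lies between $e^{-t^2}$ and $e^{-t^2/2}$. Since $\rho/\lambda\lesssim r\leqslant\rho$ and $\lambda\gtrsim1$, the solution exists and has $t\asymp\lambda$.

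The two fields have laws $\mathcal N(\pm t_1^2,t_1^2)$ with $t_1^2=t^2+o(1)$. On a bounded interval, these densities are $\gtrsim e^{-t^2/2}/t\gtrsim r_{\mu_*}$.
\end{proof}

Adding noise turns $\cG_\mu$ into $\cG_{\mu'}$ for any $\mu'\leqslant\mu$. Hence $\delta(\cG_\mu,\cB)$ is nonincreasing in $\mu$ and $\delta(\cB,\cG_\mu)$ is nondecreasing. To prove Theorem \ref{th:2}, it therefore suffices to find one $\mu_*$ such that
\begin{equation}\label{eq:both}
\delta(\cG_{\mu_*},\cB)\to1\qquad\text{and}\qquad\delta(\cB,\cG_{\mu_*})\to1 .
\end{equation}
The hypothesis on $\Gamma$ implies $nI\lesssim\log n$, so Section \ref{sec:2} applies. Passing to subsequences, we may treat the sparse and the dense cases separately.

\subsection{Proof of \eqref{eq:both}: error due to the discreteness of the fields}

Assume that $d^2\leqslant\sqrt n/\log^2n$, so that $N/d^2\geqslant\frac12\log^6n$. Take $m=\lceil\log n/(\eta^4r)\rceil$. Then $u\asymp d^2\log n/\lambda^4$ and $\sqrt u=o(\eta^2u)$. Since $m\rho\lesssim\lambda u$, we also have
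\[
mI\lesssim u\lambda^3/N\to0,\qquad m\rho\sqrt I\lesssim u\lambda^2\sqrt I\lesssim1/\log n .
\]
By Lemma \ref{lem:cal}, the corresponding bounds hold in $\cG_{\mu_*}$ whenever $r_{\mu_*}/r\in[1/2,1]$.

In either experiment, redraw $\sigma_M$ from $\pi^M$. Let $\tilde b$ be the fields computed with the redrawn labels, and put $\tilde x_i=\tanh\tilde b_i$ for $i\in M$. Then $\tilde x$ is a rule. Redrawing does not change the joint law of data and labels, so Proposition \ref{prop:1}(2) gives $\E\TV(\pi^M,\nu_{\tilde b_M})\to0$.

Let $\tilde V=\sum_{i\in M}\sech^2\tilde b_i$ and $y\in[-1,1]^M$. Under $\nu_{\tilde b_M}$, the loss $\|\sigma_M-y\|^2$ has mean $\tilde V+\|\tilde x-y\|^2$ and variance at most $4\tilde V$. By Lemma \ref{lem:fields}(4), every sequence of rules $y$ thus satisfies
\begin{equation}\label{eq:quad}
\|\sigma_M-y\|^2=mr_\bullet+\|\tilde x-y\|^2+o_P(\eta^2u),
\end{equation}
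where $r_\bullet=r$ in $\cB$ and $r_\bullet=r_{\mu_*}$ in $\cG_{\mu_*}$.

Let $\mathcal Y=\{\tanh t:\dist(t,\eta\mathbb Z)\leqslant\eta/8\}$. In $\cB$, formula \eqref{eq:J} shows that for labelings in $\cS$ every field is within $O(p\eta\sqrt n\log n)=o(\eta)$ of $\eta\mathbb Z$. So $\tilde x\in\mathcal Y^M$ with high probability.

In $\cG_{\mu_*}$, consider the set $\{t:|t|\leqslant\eta\vee1,\ \dist(t,\eta\mathbb Z)\geqslant\eta/4\}$. It is bounded and has Lebesgue measure $\gtrsim1$. By Lemmas \ref{lem:cal} and \ref{lem:fields}(3), it contains $\gtrsim u$ of the fields $\tilde b_i$, $i\in M$, with high probability. On this event,
\[
\inf_{y\in\mathcal Y^M}\|\tilde x-y\|^2\geqslant c_1\eta^2u .
\]
The constant $c_1>0$ does not depend on $r_{\mu_*}/r\in[1/2,1]$, and we may assume that $c_1\eta^2\leqslant1$.

Now choose $r_{\mu_*}=r(1-c_1\eta^2/2)$. Up to $o_P(\eta^2u)$, formula \eqref{eq:quad} gives the following values of the optimal loss. For the action set $[-1,1]^M$, it is $u$ in $\cB$ and $u-c_1\eta^2u/2$ in $\cG_{\mu_*}$. For the action set $\mathcal Y^M$, it is $u$ in $\cB$ and at least $u+c_1\eta^2u/2$ in $\cG_{\mu_*}$. Two applications of Lemma \ref{lem:dec} prove \eqref{eq:both}.

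\subsection{Proof of \eqref{eq:both}: error due to the interactions}\label{sec:inter}

Assume now that $d^2>\sqrt n/\log^2n$. Then $N\geqslant\frac12\sqrt n\log^4n$ and $\eta^2\log n\to0$. Take $m=\lceil\log n/(r\sqrt I)\rceil$. We have $u\sqrt I\to\infty$ and $mI\lesssim u\lambda^3/N\lesssim\log^{-2}n$.

For a constant $\kappa>0$ to be fixed below, choose $\mu_*$ so that
\[
mr_{\mu_*}=u+\kappa\omega .
\]
This is possible because $\omega/u=\sqrt{uI}\to0$. Proposition \ref{prop:3} applies to both experiments, with error terms $o_P(\omega)$. If only the actions with $\Psi=0$ are allowed, then $\cB$ has the smaller loss, by $\kappa\omega$. This proves the first limit in \eqref{eq:both}.

For the second limit, we exploit the large entries of a Gaussian matrix. Fix $T\geqslant1$ and let $\theta=\PP(|Z|>T)$. We allow all $y\in[-1,1]^M$ and all $\Psi=\Phi/(K\sqrt u)$, where $\Phi$ is symmetric with zero diagonal and
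\[
\max_{i,j}|\Phi_{ij}|\leqslant1,\qquad\sum_{i,j}|\Phi_{ij}|\leqslant\theta u^2,\qquad\|\Phi\|\leqslant K\sqrt u/2 .
\]

In $\cG_{\mu_*}$, let $U$ consist of the first $\lfloor c_2u\rfloor$ nodes of $M$ with $|b_i^{\rm ext}|\leqslant1$. By Lemma \ref{lem:cal}, these exist with high probability if $c_2\leqslant1/2$ is small enough. Given $\sigma$, the set $U$ is independent of the entries inside $M$. Put $\Phi_{ij}=\operatorname{sign}(Y_{ij})\mathbf 1\{|Y_{ij}|>T\}$ for distinct $i,j\in U$, and $\Phi_{ij}=0$ otherwise.

This matrix has $(\theta+o_P(1))|U|^2$ nonzero entries. Its conditional mean has norm $O(\mu_*u)=o(\sqrt u)$. By Lemma \ref{lem:cited}(2), it is admissible with high probability if $K$ is a large absolute constant. Since $a_i\geqslant\sech^21$ on $U$, with high probability
\[
\langle\Phi,Q\rangle\geqslant c_3T\theta u^2\sqrt I,
\]
where $c_3>0$ depends neither on $T$ nor on $\kappa$.

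In $\cB$, Lemma \ref{lem:mom} and the bound $\E[a_i|\sigma]\lesssim r$ show that every admissible $\Phi$ satisfies both
\[
\langle\Phi,Q\rangle\leqslant\theta u^2\eta\leqslant C\theta u^2\sqrt{I/p}
\qquad\text{and}\qquad
\langle\Phi,Q\rangle\leqslant\sum_{i,j}|Q_{ij}|=O_P\big(u^2\sqrt{pI}\big).
\]
Along a further subsequence, either $p$ is bounded away from zero or $p\to0$. In the first case, we take $T$ large and use the first bound. In the second, we take $T=1$ and use the second bound. Either way, $\langle\Phi,Q\rangle\leqslant\frac12c_3T\theta u^2\sqrt I$ with high probability.

Set $\kappa=c_3T\theta/(4K)$. By Proposition \ref{prop:3}, the Gaussian rule, with $y$ the posterior mean, has loss at most $u-3\kappa\omega+o_P(\omega)$. Every rule in $\cB$ has loss at least $u-2\kappa\omega+o_P(\omega)$. Lemma \ref{lem:dec} gives the second limit in \eqref{eq:both}, and Theorem \ref{th:2} is proved.\qed

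\subsection{Proof of Theorem \ref{th:3} (loss of signal)}

By monotonicity in $\mu$, it suffices to show that both deficiencies tend to one when $n\mu^2\to\lambda_0^2$. Here $\eta^2\log n\asymp\log n/d\to0$. By Lemma \ref{lem:mom}, the edge terms of $\cB$ have variance $(1+o(1))I$. Formula \eqref{eq:r} and Lindeberg's theorem give $r-r_\mu\to0$.

Take $m=\lceil\beta n\rceil$, where $\beta\to0$ so slowly that
\[
\beta^2n\to\infty,\qquad\beta d\geqslant\log n,\qquad r-r_\mu=o(\sqrt\beta).
\]
Then $u\asymp m$ and $\omega\asymp m\sqrt\beta$, so $mr_\mu=u+o(\omega)$. Proposition \ref{prop:3} applies to both experiments. The second decision problem of Section \ref{sec:inter} now shows, without any change, that $\delta(\cB,\cG_\mu)\to1$.

For the other direction, fix $\eps\in(0,1)$. In $\cB$, given $\sigma$, the $b_i^{\rm ext}$ are independent and asymptotically Gaussian, with bounded means and limiting variance $\lambda_0^2$. For some $c_\eps>0$, there are thus with high probability at least $u_0=\lfloor c_\eps m\rfloor$ nodes of $M$ with $|b_i^{\rm ext}|\leqslant\eps$.

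Let $t_0,t_1$ be the two values of $J/\sqrt I$ in $\cB$. We allow all $y$, and all $\Psi=\Phi/(K\sqrt u)$ with $\Phi$ symmetric of the following form. For some $U\subset M$ of size $u_0$, we have $\Phi_{ij}\in\{t_0,t_1\}$ for distinct $i,j\in U$, and $\Phi_{ij}=0$ otherwise. In addition,
\[
\|\Phi\|_{\sf F}^2\leqslant(1+\eps)u_0^2,\qquad\|\Phi\|\leqslant K\sqrt u/2 .
\]

In $\cB$, let $U$ consist of the first $u_0$ nodes with $|b_i^{\rm ext}|\leqslant\eps$, and let $\Phi_{ij}=J_{ij}/\sqrt I$ on $U$. Chebyshev's inequality gives $\|\Phi\|_{\sf F}^2=(1+o_P(1))u_0^2$. By Lemma \ref{lem:cited}(2), with high probability
\[
\|\Phi\|\lesssim\sqrt m+\sqrt{\log n/p}+m\sqrt I\lesssim\sqrt u .
\]
So $\Phi$ is admissible for $K$ large, and $\langle\Phi,Q\rangle\geqslant(\sech^4\eps+o_P(1))u_0^2\sqrt I$.

In $\cG_\mu$, let $\chi(z)=\min\{1,(|z|-|t_0|)^2,(|z|-|t_1|)^2\}$. Since $|Y_{ij}|$ has a density bounded by one, $\E\chi(Y_{ij})\geqslant c_4$ for an absolute constant $c_4>0$. Every admissible $\Phi$ satisfies
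\[
\langle\Phi,Q\rangle\leqslant\mu\sum_{i\ne j\in U}|Y_{ij}\Phi_{ij}|
\leqslant\frac\mu2\Big(\|\Phi\|_{\sf F}^2+\sum_{i\ne j\in U}\big(Y_{ij}^2-\chi(Y_{ij})\big)\Big).
\]
For fixed $U$, Bernstein's inequality shows that the last sum exceeds $(1-c_4/2)u_0^2$ with probability at most $e^{-cu_0^2}$. There are at most $2^m$ sets $U$. With high probability, all admissible $\Phi$ therefore satisfy
\[
\langle\Phi,Q\rangle\leqslant(1+\eps/2-c_4/4)\,u_0^2\mu .
\]
Choose $\eps$ so that $\sech^4\eps>1+\eps/2-c_4/4$. As $\mu/\sqrt I\to1$, the loss \eqref{eq:loss} is smaller in $\cB$ by a constant multiple of $\omega$. Lemma \ref{lem:dec} gives $\delta(\cG_\mu,\cB)\to1$.\qed

\section{Auxiliary results}

Lemmas \ref{lem:mom} and \ref{lem:fields} are stated in the setting of Section \ref{sec:2}. Let $P_0$ be the probability measure defined by $dP_\pm=e^{\pm J-I/2}dP_0$. It is $\mathcal N(0,1)$ in the Gaussian model. In the block model it is Bernoulli, with a mean $p_0\in[q,p]$.

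\begin{lemma}\label{lem:mom}
\begin{enumerate}
\item In the block model, $|J|\leqslant\eta\lesssim1$, $\E|J|\lesssim p\eta$ and $I\asymp p\eta^2$. More precisely, $I=p_0(1-p_0)\eta^2(1+O(\eta^2))$.
\item Let $U$ be a sum of $k$ independent edge terms with arbitrary fixed signs, where $kI\lesssim1$. For fixed $t$, we have $|\E U|\lesssim kI$ and $\E[U^2e^{t|U|}]\lesssim kI$.
\item We have $\rho/\lambda\lesssim r\leqslant\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
By A 1.1, $\eta\asymp(p-q)/p$, and the constant subtracted in \eqref{eq:J} is $O(p\eta)$ and lies in $[0,\eta]$. Moreover,
\[
e^I=\E_0e^J\,\E_0e^{-J}=1+2p_0(1-p_0)(\cosh\eta-1).
\]
This proves the first claim.

In both models, an edge term thus has $\E[\ell^2e^{t|\ell|}]\lesssim I$. Expanding $\E e^{-\ell}=e^{-I/2}$ gives $|\E\ell|\lesssim I$. Hence $\E e^{\pm t\ell}=1+O(I)$ and $\E[\ell e^{\pm t\ell}]=O(I)$. The second claim follows by expanding $\E[U^2e^{\pm tU}]$.

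Finally, let $\xi,\xi'$ be independent sums of $n'$ copies of $J$ under $P_0$. The law of $h^\circ$ has density $\rho e^x$ with respect to the symmetric law of $\xi-\xi'$. Therefore
\begin{equation}\label{eq:r}
r=\rho\,\E\sech(\xi-\xi').
\end{equation}
Since $\Var\xi\lesssim\lambda^2$, the variable $\xi$ lies with probability at least $1/2$ in a union of $O(\lambda)$ unit intervals. By the Cauchy--Schwarz inequality, $\PP(|\xi-\xi'|\leqslant1)\gtrsim1/\lambda$.
\end{proof}

\begin{lemma}\label{lem:fields}
\begin{enumerate}
\item If $b_i=\sigma_ih_i$ and $b_i'=\sigma_ih_i'$, then $H^2(\nu_b,\nu_{b'})\leqslant\sum_i(h_i-h_i')^2(e^{-h_i}+e^{-h_i'})$.
\item Let $h=G+U$ and $h'=G+U'$, where $G,U,U'$ are independent sums of $n-O(k)$, $O(k)$ and $O(k)$ independent edge terms, and $kI\lesssim1$. Then
\[
\E\big[(h-h')^2(e^{-h}+e^{-h'})\big]+\big|\E\sech^2h-\E\sech^2h'\big|\lesssim\rho kI .
\]
\item For any bounded function $\phi$, $\Var(\sum_{i\in M}\phi(b_i)|\sigma)\leqslant2\sum_{i\in M}\Var(\phi(b_i)|\sigma)$.
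\item We have $\E[v_i|\sigma]\lesssim r$ for $\sigma\in\cS$, and $\E|\sum_{i\in M}v_i-u|\lesssim\sqrt u+u\lambda^2\sqrt I$.
\end{enumerate}
\end{lemma}

\begin{proof}
For one coordinate, the curve $t\mapsto\sqrt{\nu_t}$ has squared speed $\frac14\sech^2t\leqslant e^{-t}$. This gives the first claim.

For the second, note that $\E e^{-G}\lesssim\rho$. Also, $\sech^2x$ and its first two derivatives are $O(e^{-x})$. Both bounds then follow from Lemma \ref{lem:mom}(2), the latter by Taylor's formula at $G$.

For the third, use the Hoeffding decomposition with respect to the independent entries of $X$. A nonempty set of entries is contained in at most two rows, so each component of the sum comes from at most two of its terms.

For the fourth, the second claim gives $|\E[v_i|\sigma]-r|\lesssim\lambda r(1+|s(\sigma)|)I$ on $\cS$, which is $o(r)$. The third claim then gives $\Var(\sum_{i\in M}v_i|\sigma)\lesssim u$. It remains to use $\E|s(\sigma)|\leqslant\sqrt n$.
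\end{proof}

\begin{lemma}\label{lem:union}
Fix any $\sigma\in\{-1,1\}^n$, and let $L_S$ be the likelihood ratio of $\sigma^S$ to $\sigma$. For $|M|=m$ and $k\geqslant1$,
\[
\sum_{S\subset M,\,|S|=k}\E\sqrt{L_S}\leqslant
\begin{cases}(e^{3/2}m\rho/k)^k,&k\leqslant1/I,\\ (e\,nI\,e^{-nI/4})^k,&1/I<k\leqslant n/2.\end{cases}
\]
The same bound holds for the probability that some such $S$ has $L_S\geqslant1$.
\end{lemma}

\begin{proof}
The sum equals $\binom mke^{-k(n-k)I/2}$, and $\binom mk\leqslant(em/k)^k$. The last claim is Markov's inequality.
\end{proof}

\begin{lemma}\label{lem:llt}
If $\lambda\gtrsim1$ and $\eta\lambda\to0$, then \eqref{eq:llt} holds.
\end{lemma}

\begin{proof}
Let $S$ be the difference of two independent $\mathrm{Bin}(n',p_0)$ variables. The change of measure leading to \eqref{eq:r} gives $\PP(b^\circ=x)=\rho\cosh(x)\PP(\eta S=x)$. By Lemma \ref{lem:mom}(1), $V=\Var S$ satisfies $\eta^2V=\lambda^2(1+O(\eta^2))$. It therefore suffices to prove that, for integers $|k|\lesssim\eta V$,
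\[
\PP(S=k)=(2\pi V)^{-1/2}e^{-k^2/(2V)}\big(1+O(1/V+k^4/V^3)\big).
\]
The cumulant generating function of $S$ is $\Lambda(t)=n'\log\{1+2p_0(1-p_0)(\cosh t-1)\}$. It satisfies $\Lambda''(t)=V(1+O(t^2))$ near zero. The solution of $\Lambda'(t)=k$ thus has $t=O(|k|/V)$ and
\[
\Lambda(t)-tk=-k^2/(2V)+O(k^4/V^3).
\]
Under the law tilted by $e^{tS}$, the variable $S-k$ is a centered, integer-valued, shifted sum of independent Bernoulli variables. Its variance is $V'=\Lambda''(t)$. Its characteristic function has modulus at most $e^{-cV'z^2}$ on $[-\pi,\pi]$. For $|z|\leqslant V'^{-1/3}$, its real part is $e^{-V'z^2/2}(1+O(V'z^4+V'^2z^6))$. By Fourier inversion, the tilted probability of $\{S=k\}$ is $(2\pi V')^{-1/2}(1+O(1/V))$. Multiplying by $e^{\Lambda(t)-tk}$ gives the claim.
\end{proof}

We end with the two published results used above.

\begin{lemma}\label{lem:cited}
\begin{enumerate}
\item \cite[Theorem 1]{EKZ} Let $\pi(\tau)\propto\exp(\tau^\top B\tau/2+\beta^\top\tau)$ on $\{-1,1\}^m$, where $0\preceq B\prec\mathrm{Id}$ and $\beta\in\mathbb R^m$. For every function $\phi$,
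\[
(1-\|B\|)\Var_\pi\phi\leqslant\sum_k\E_\pi\Var_\pi\big(\phi\,|\,(\tau_j)_{j\ne k}\big).
\]
\item \cite[Section 3]{BvH} Let $G$ be a symmetric matrix of order at most $n$, with zero diagonal and independent centered entries above it. Assume that the variances in each row sum to at most $s_1^2$. Assume also that the entries are bounded by $s_2$, or Gaussian with variance at most $s_2^2$. Then $\|G\|\leqslant C(s_1+s_2\sqrt{\log n})$ with probability at least $1-1/n$, where $C$ is an absolute constant.
\end{enumerate}
\end{lemma}

Inequality \eqref{eq:PI} is the first claim applied to $B=J_M+\|J_M\|\,\mathrm{Id}$, which defines the same measure as $J_M$.

\end{document}
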